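\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\diag}{\mathsf{diag}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\one}{\boldsymbol{1}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\topic}[1]{\par\vspace{0.3cm}\noindent\underline{\textbf{#1}}}

\title{A short proof of the Sinkhorn--Knopp phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He (2025) proved that the Sinkhorn--Knopp algorithm has a phase transition at
density $1/2$. Above this density it reaches $\ell_1$-error $\varepsilon$ in
$O(\log n-\log\varepsilon)$ iterations, and below it $\Omega(n/\varepsilon)$
iterations can be necessary. We give short, self-contained proofs of both
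statements.

For the upper bound, a counting argument shows that any two rows, and any two
columns, of the exact doubly stochastic scaling overlap. Each iteration averages
a vector with this fixed matrix or its transpose and then takes reciprocals, so
the vector flattens geometrically from the first step. For density $\gamma$ and
entry threshold $\rho$, the factor $\rho^{-18}(2\gamma-1)^{-5}$ in front of the
logarithm improves to $\rho^{-3}(2\gamma-1)^{-2}$. The proof uses no permanents,
no division into phases, and no expansion or spectral estimates.

For the lower bounds, one construction with four blocks and one scalar
inequality cover every density $\gamma\le 1/2$, in both the $\ell_1$-norm and
the $\ell_2$-norm.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec-intro}

To scale a nonnegative $n\times n$ matrix $A$ is to multiply its rows and
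columns by positive numbers so that it becomes doubly stochastic. This task and
its weighted version appear in the approximation of permanents~\cite{LSW98}, in
optimal transport~\cite{Cut13}, and in many other areas~\cite{Ide16}. The
Sinkhorn--Knopp algorithm~\cite{Sin64,SK67} corrects the rows and the columns in
turn. It first divides each row of $A$ by its sum, which gives $A^{(0)}$. For
$k\geq1$, it obtains $A^{(k)}$ from $A^{(k-1)}$ by normalizing the columns if
$k$ is odd and the rows if $k$ is even. Writing $r(Z)$ and $c(Z)$ for the
vectors of row and column sums of a matrix $Z$, we measure progress by
\[
\err_p(Z)\triangleq\norm{r(Z)-\one}_p+\norm{c(Z)-\one}_p,\qquad p\in\{1,2\}.
\]

The general bounds on the number of iterations needed for error $\varepsilon$
are polynomial in $1/\varepsilon$~\cite{KK93,CK21}, and a $2\times2$ example of
Kalantari and Khachiyan~\cite{KK93} shows that this cannot be avoided. Franklin
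and Lorenz~\cite{FL89} proved geometric convergence for positive matrices, but
their rate can degenerate when a single entry tends to zero. Knight~\cite{Kni08}
expressed the asymptotic rate through the second singular value of the limit.
He~\cite{He25} found a combinatorial condition for fast convergence:
$O(\log n-\log\varepsilon)$ iterations suffice if, in every row and column, a
fixed fraction $\gamma>1/2$ of the entries are comparable to the largest entry
of the matrix. The same paper shows that this fails for every $\gamma<1/2$.

We know of three proofs of the upper bound. The original one~\cite{He25} has two
phases. It uses the permanent to bring the error below a threshold, bounds the
entries of the later iterates from above and below, and then shows that either
the largest or the smallest column sum improves. The second~\cite{He26a} allows
general marginals, and also rests on permanents and on entry bounds along the
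orbit. The third~\cite[Theorem~1.7(b)]{He26b} rewrites the iteration around the
exact scaling. It combines a global convergence theorem in terms of the spectral
gap of that scaling, a lower bound on this gap, and a bound on the scaling
factors obtained from robust vertex expansion. The original proof of the lower
bounds is a simultaneous induction on six sequences of matrix entries. This
leaves two natural questions:
\begin{itemize}
\item Is there a direct reason why density above $1/2$ forces geometric
convergence?
\item Is there a hard instance below the threshold whose slow convergence can be
read off from a single entry?
\end{itemize}

\subsection{Main Results}
We answer both questions affirmatively. Fix $\gamma\in[0,1]$ and $\rho\in(0,1]$.
Following~\cite{He25}, we call an entry of $A\in[0,1]^{n\times n}$
\emph{considerable} if it is at least $\rho$. The matrix is
\emph{$(\gamma,\rho)$-dense} if the smallest number of considerable entries in a
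row or column is $\lceil\gamma n\rceil$. It is \emph{$\gamma$-dense} if this
holds for some constant $\rho$.

\topic{Upper bounds.}
The following is the main theorem of~\cite{He25} in a stronger, explicit form.

\begin{theorem}\label{thm-upper}
Let $\gamma\in(1/2,1]$, $\rho\in(0,1]$ and $\delta\triangleq2\gamma-1$. Let $A$
be a nonnegative, nonzero $n\times n$ matrix such that $A/\max_{i,j}A_{i,j}$ is
$(\gamma,\rho)$-dense. Then for every $k\geq0$,
\begin{equation}\label{eq-upper}
\err_1\bigl(A^{(k)}\bigr)\leq\frac{n}{\rho^2\delta}\,
\exp\bigl(-\rho^3\delta^2k\bigr).
\end{equation}
Hence, for any $\varepsilon>0$, we have $\err_1(A^{(k)})\leq\varepsilon$ for all
$k\geq\rho^{-3}\delta^{-2}\ln\bigl(n/(\rho^2\delta\varepsilon)\bigr)$.
\end{theorem}

Since $\ln(1/\delta)\leq1/\delta$, this number of iterations is at most
\[
O\bigl(\rho^{-3}(2\gamma-1)^{-3}(\log n-\log\varepsilon-\log\rho)\bigr),
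\]
where, as usual, the logarithmic factor is read as at least $1$. Theorem~3.1
of~\cite{He25} is the same statement with $\rho^{-18}(2\gamma-1)^{-5}$, and
Theorem~1.1 there is its case of constant $\rho$. Both therefore follow. The
applications in~\cite{He25} to random matrices and to the permanent use the
upper bound only through its statement, and we do not repeat them. We do not
claim that our exponents are optimal.

Theorem~\ref{thm-upper} is proved in Section~\ref{sec-upper}.

\topic{Lower bounds.}
One family of matrices gives the other side of the transition.

\begin{theorem}\label{thm-lower}
Let $\gamma\in[0,1/2]$ and $\varepsilon\in(0,1]$, and let $n\geq2$ satisfy
$\lceil\gamma n\rceil\leq n/2$. There is a positive, scalable,
$(\gamma,1)$-dense $n\times n$ matrix $A$ with entries in
$[\varepsilon^2/(4n^4),1]$ such that
\begin{equation}\label{eq-lower}
\err_1\bigl(A^{(k)}\bigr)\geq\frac{2n}{9(k+1)}
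\quad\text{and}\quad
\err_2\bigl(A^{(k)}\bigr)\geq\frac{2\sqrt n}{9(k+1)}
\qquad\text{whenever } k+1\leq \frac n\varepsilon.
\end{equation}
Hence the algorithm needs $\Omega(n/\varepsilon)$ iterations to reach
$\ell_1$-error $\varepsilon$, and $\Omega(\sqrt n/\varepsilon)$ iterations to
reach $\ell_2$-error $\varepsilon$.
\end{theorem}

The condition on $n$ holds for all even $n$ and, when $\gamma<1/2$, for all
$n\geq1/(1-2\gamma)$. Thus Theorem~\ref{thm-lower} contains Theorems~1.3 and~1.4
of~\cite{He25}. The positive matrices there have entries in
$[\varepsilon^8/(100n^{61}),1]$, and the $\ell_2$ bounds there assume
$\varepsilon=O(1/\sqrt n)$. At the critical density $\gamma=1/2$, the $\ell_1$
bound for $\varepsilon=1/(400n)$ appears in~\cite[Theorem~1.8]{He26b}.

Theorem~\ref{thm-lower} is proved in Section~\ref{sec-lower}.

\subsection{Technique Overview}
We describe the two arguments and the origin of their ingredients. Every result
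that we use is proved below.

\topic{Averaging with one fixed matrix.}
Let $P=\diag(x)A\,\diag(y)$ be the exact scaling. Each iterate is $P$ rescaled
by two vectors, and one iteration acts by $w\mapsto1/(Pw)$ or
$w\mapsto1/(P^{\top}w)$. This change of variables is also the starting point
of~\cite{He26b}, where a product of second moments is contracted using the
spectrum of $P$. We track the quantity $\max w/\min w-1$ instead. It is a
function of the Hilbert projective distance used in~\cite{FL89}, and taking
reciprocals leaves it unchanged. Averaging shrinks it by a constant factor as
soon as any two rows of the averaging matrix overlap, by the classical argument
of Markov and Dobrushin~\cite{Dob56}. This holds however far $w$ is from being
constant. So there is no first phase, and the structure of the iterates never
has to be examined.

It remains to see that the rows and the columns of $P$ overlap. We bound
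$\max x\cdot\max y$ by the counting argument of Huber and Law~\cite{HL08}, which
was adapted to approximate scalings in~\cite[Lemma~3.5]{He25}. For an exact
scaling it is one chain of inequalities. A single column sum then turns this
bound into a bound on $\max y/\min y$. That this ratio is bounded was already
noted in~\cite{He25}. The column sum replaces the propagation arguments
of~\cite[Lemma~3.6]{He25} and~\cite{He26b}. Considerable entries of $A$ thus
have size $\Omega(1/n)$ in $P$, and any two rows or columns share $(2\gamma-1)n$
such positions.

\topic{Following one entry.}
Our hard instance is a block version of
$\left(\begin{smallmatrix}1&1\\ \beta&1\end{smallmatrix}\right)$ with $\beta$
small. Slow $2\times2$ instances go back to~\cite{KK93}, and block instances
with low-dimensional dynamics are used in~\cite{He25,He26b}. From~\cite{He25} we
borrow the circulant diagonal blocks, which fix the density, and the comparison
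of the $i$-th row sum with the $i$-th column sum. We drop the two pivotal rows
and columns of that construction. The error is then proportional to the
difference of two entries. The reciprocal of the larger entry grows by at most
$n$ per iteration. The smaller entry needs no recursion, because a cross-ratio
that is invariant under scaling keeps it small.

\section{Preliminary}\label{sec-prelim}

For a positive vector $w$, let $1/w$ be the vector of reciprocals, let
$w_{\max}$ and $w_{\min}$ be its extreme coordinates, and let
$\kappa(w)\triangleq w_{\max}/w_{\min}$. Note that $\kappa(1/w)=\kappa(w)$. We
need two classical facts.

\topic{Existence of a scaling.}
The first fact is due to Sinkhorn~\cite{Sin64}. We recall the standard
variational proof; see~\cite{Ide16} for its history.

\begin{lemma}\label{lem-exist}
For every positive $n\times n$ matrix $A$, there are positive vectors $x,y$ such
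that $\diag(x)A\,\diag(y)$ is doubly stochastic.
\end{lemma}

\begin{proof}
The function $f(y)=\sum_i\ln(Ay)_i-\sum_j\ln y_j$ on positive vectors satisfies
$f(ty)=f(y)$ for $t>0$. If $y_{\max}=1$, then
$f(y)\geq n\ln(\min_{i,j}A_{i,j})-\ln y_{\min}$, which tends to infinity as
$y_{\min}\to0$. So $f$ has a minimizer $y$. The equations
$\partial f/\partial y_j=0$ read $\sum_iA_{i,j}y_j/(Ay)_i=1$, and we take
$x=1/(Ay)$.
\end{proof}

\topic{Contraction by averaging.}
A row-stochastic matrix $Q$ has \emph{overlap} $\theta$ if
$\sum_j\min\{Q_{i,j},Q_{i',j}\}\geq\theta$ for all rows $i,i'$. The second fact
is Dobrushin's inequality~\cite{Dob56}, written for ratios.

\begin{lemma}\label{lem-average}
If $Q$ is row-stochastic with overlap $\theta$, then
$\kappa(Qw)-1\leq(1-\theta)(\kappa(w)-1)$ for every positive vector $w$.
\end{lemma}

\begin{proof}
Let $h=\kappa(w)-1$, and rescale $w$ so that $0\leq w_j-1\leq h$ for all $j$.
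For any rows $i,i'$,
\[
(Qw)_i-(Qw)_{i'}=\sum_j(Q_{i,j}-Q_{i',j})(w_j-1)
\leq h\sum_j\bigl(Q_{i,j}-\min\{Q_{i,j},Q_{i',j}\}\bigr)\leq(1-\theta)h.
\]
Now divide by $(Qw)_{i'}\geq1$.
\end{proof}

\section{Upper bounds}\label{sec-upper}

This section proves Theorem~\ref{thm-upper}. Recall that $\delta=2\gamma-1>0$.

\subsection{Dense Structure of the Exact Scaling}
The next lemma contains all the combinatorics in the proof.

\begin{lemma}\label{lem-structure}
Let $A\in[0,1]^{n\times n}$ be $(\gamma,\rho)$-dense, and let $x,y$ be positive
vectors such that $P=\diag(x)A\,\diag(y)$ is doubly stochastic. Then
$\kappa(y)\leq1/(\rho^2\delta)$, and both $P$ and $P^\top$ have overlap
$\rho^3\delta^2$.
\end{lemma}

\begin{proof}
Choose $s,t$ with $x_s=x_{\max}$ and $y_t=y_{\max}$. Let
$S=\{j\mid A_{s,j}\geq\rho\}$ and $T=\{i\mid A_{i,t}\geq\rho\}$. Row $s$ and
column $t$ of $P$ sum to $1$, so
\[
\rho\,x_{\max}\sum_{j\in S}y_j\leq1,\qquad
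\rho\,y_{\max}\sum_{i\in T}x_i\leq1.
\]
The rows of $P$ indexed by $T$ have total mass $\abs T$, of which at most
$n-\abs S$ lies in columns outside $S$. Since $P_{i,j}\le x_iy_j$, we obtain
\begin{equation}\label{eq-count}
\delta n\leq\abs T+\abs S-n\leq\sum_{i\in T}\sum_{j\in S}P_{i,j}
\leq\Bigl(\sum_{i\in T}x_i\Bigr)\Bigl(\sum_{j\in S}y_j\Bigr)
\leq\frac{1}{\rho^2x_{\max}y_{\max}}.
\end{equation}
A column of $P$ with factor $y_{\min}$ also sums to $1$, so
$1\leq n\,x_{\max}y_{\min}$. With \eqref{eq-count}, this gives
\[
\kappa(y)\leq n\,x_{\max}y_{\max}\leq\frac1{\rho^2\delta}.
\]
Consequently, whenever $A_{i,j}$ is considerable,
\[
P_{i,j}=\frac{A_{i,j}y_j}{(Ay)_i}\geq\frac{\rho\,y_{\min}}{n\,y_{\max}}
\geq\frac{\rho^3\delta}{n}.
\]
Any two rows of $A$ are both considerable in at least $2\gamma n-n=\delta n$
positions, and so are any two columns. Hence $P$ and $P^\top$ have overlap
$\delta n\cdot\rho^3\delta/n=\rho^3\delta^2$.
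\end{proof}

\subsection{Rapid Decay of Error from the First Iteration}
We now express the iterates in terms of $P$.

\begin{proof}[Proof of Theorem~\ref{thm-upper}]
Multiplying $A$ by a positive number does not change the iterates, so let
$\max_{i,j}A_{i,j}=1$. We may also assume that $A$ is positive. Indeed,
replacing its zeros by $\eta\in(0,\rho)$ keeps it $(\gamma,\rho)$-dense. As $A$
has no zero row or column, the $k$-th iterate is continuous at $\eta=0$ for each
fixed $k$, and the right side of \eqref{eq-upper} does not depend on $\eta$.

Let $P=\diag(x)A\,\diag(y)$ be given by Lemma~\ref{lem-exist}. Define
\[
w^{(0)}\triangleq1/y,\qquad
w^{(k+1)}\triangleq
\begin{cases}
1/(Pw^{(k)})&\text{if $k$ is even},\\
1/(P^\top w^{(k)})&\text{if $k$ is odd},
\end{cases}
\qquad h_k\triangleq\kappa\bigl(w^{(k)}\bigr)-1.
\]
Reciprocals preserve $\kappa$, so Lemmas~\ref{lem-average}
and~\ref{lem-structure} give
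\begin{equation}\label{eq-decay}
h_k\leq(1-\rho^3\delta^2)^k\,h_0\leq\frac{\exp(-\rho^3\delta^2k)}{\rho^2\delta}.
\end{equation}

For any positive vectors $z$ and $w$, normalizing the rows of
$\diag(z)P\,\diag(w)$ replaces $z$ by $1/(Pw)$, and normalizing its columns
replaces $w$ by $1/(P^\top z)$. Starting from $A=\diag(1/x)P\,\diag(w^{(0)})$,
induction gives
\[
A^{(k)}_{i,j}=P_{i,j}\cdot\frac{w^{(k)}_j}{(Pw^{(k)})_i}\quad\text{for even }k,
\qquad
A^{(k)}_{i,j}=P_{i,j}\cdot\frac{w^{(k)}_i}{(P^\top w^{(k)})_j}\quad\text{for odd }k.
\]
Each fraction is a coordinate of $w^{(k)}$ divided by a weighted average of its
coordinates, so it lies in $[1/(1+h_k),1+h_k]\subseteq[1-h_k,1+h_k]$. As $P$ is
doubly stochastic, every row sum and column sum of $A^{(k)}$ is within $h_k$ of
$1$. Either all row sums or all column sums equal $1$, so
$\err_1(A^{(k)})\leq nh_k$. Now \eqref{eq-upper} follows from \eqref{eq-decay}.
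\end{proof}

\section{Lower bounds}\label{sec-lower}

This section proves Theorem~\ref{thm-lower}. Let
\[
p\triangleq\lfloor n/2\rfloor,\qquad q\triangleq\lceil n/2\rceil,\qquad
g\triangleq\max\{1,\lceil\gamma n\rceil\}\leq p,\qquad
\beta\triangleq\frac{\varepsilon^2}{2n^4}.
\]
For $m\in\{p,q\}$, let $C_m$ be the $m\times m$ circulant matrix whose $(i,j)$
entry is $1$ if $(j-i)\bmod m<g$ and $\beta$ otherwise. All rows and columns of
$C_m$ have the same sum. With $J$ denoting an all-ones matrix, define
\[
A\triangleq\begin{pmatrix}C_p&J_{p\times q}\\ \beta J_{q\times p}&C_q\end{pmatrix}.
\]

\begin{proof}[Proof of Theorem~\ref{thm-lower}]
Every row and column of $A$ has at least $g$ ones, and the last row has exactly
$g$. So $A$ is $(\gamma,1)$-dense if $\gamma>0$. For $\gamma=0$, the required
matrix is $A$ with its last row halved, which is $(0,1)$-dense and has the same
iterates as $A$. In both cases the entries lie in $[\beta/2,1]$, and the matrix
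is scalable by Lemma~\ref{lem-exist}. It remains to prove \eqref{eq-lower} for
$A$.

Each of the four blocks has constant row sums and constant column sums. By
induction, each block of $A^{(k)}$ is therefore a positive multiple of the same
block of $A$. Let $u_k\triangleq A^{(k)}_{1,n}$ and
$v_k\triangleq A^{(k)}_{n,1}$ be the values in the two off-diagonal blocks. When
we subtract a column sum from the row sum with the same index, the diagonal
block cancels:
\begin{equation}\label{eq-difference}
r_i\bigl(A^{(k)}\bigr)-c_i\bigl(A^{(k)}\bigr)=
\begin{cases}
q(u_k-v_k)&\text{if }i\leq p,\\
-p(u_k-v_k)&\text{if }i>p.
\end{cases}
\end{equation}
One of $r(A^{(k)})$ and $c(A^{(k)})$ equals $\one$, so
$\err_1(A^{(k)})=2pq\abs{u_k-v_k}$.

By \eqref{eq-difference}, the next normalization divides $u_k$ by
$c_n(A^{(k)})=1+p(u_k-v_k)$ if $k$ is even, and by $r_1(A^{(k)})=1+q(u_k-v_k)$
if $k$ is odd. Both are at most $1+nu_k$, so $1/u_{k+1}\leq1/u_k+n$. Since
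$1/u_0=r_1(A)\leq n$, we get
\[
u_k\geq\frac1{n(k+1)}.
\]
Scaling rows and columns preserves the cross-ratio
$A_{1,n}A_{n,1}/(A_{1,1}A_{n,n})=\beta$. The entries of $A^{(k)}$ are at most
$1$, so $u_kv_k\leq\beta$. For $k+1\leq n/\varepsilon$, it follows that
\[
\frac{v_k}{u_k}\leq\frac{\beta}{u_k^2}\leq\beta n^2(k+1)^2\leq\frac12.
\]
As $pq\geq2n^2/9$ for $n\geq2$, we conclude that
\[
\err_1\bigl(A^{(k)}\bigr)\geq pq\,u_k\geq\frac{2n}{9(k+1)}.
\]
Finally, $\err_2\geq\err_1/\sqrt n$ by the Cauchy--Schwarz inequality. This
proves \eqref{eq-lower}.
\end{proof}

\end{document}
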